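# Quasi-invariance of Poisson cluster measures: a sharp criterion, and ergodicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bogachev and Daletskii proved that a Poisson cluster measure is quasi-invariant under compactly supported diffeomorphisms if the intensity of its clusters has an almost everywhere positive density. We replace positivity by a regrouping condition. For stationary processes of finite intensity, absolute continuity together with this condition is necessary and sufficient, except possibly at one critical value of the intensity. For Neyman–Scott, Bartlett–Lewis and bounded-range processes we obtain explicit necessary and sufficient conditions valid at all intensities. We also prove that every quasi-invariant Poisson cluster measure with infinitely many clusters is ergodic, so its unitary representation is irreducible. This answers a question of Bogachev and Daletskii.

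## 1. Introduction

### Setting

Let $\Gamma$ be the space of locally finite subsets of $\mathbb R^d$, $d\ge1$. A probability measure $\mu$ on $\Gamma$ is *quasi-invariant* if $\varphi_*\mu$ is equivalent to $\mu$ for every compactly supported diffeomorphism $\varphi$. A Borel set $E$ is *invariant* if $\mu(E\triangle\varphi E)=0$ for all such $\varphi$. The measure is *ergodic* if all invariant sets have measure 0 or 1.

Take a Poisson process of centres with $\sigma$-finite intensity $\lambda\neq0$. Replace each centre $x$ by $x+C_x$, where the $C_x$ are independent copies of a random finite set $C$. Put
$$p_n=P(|C|=n),\qquad \mathcal N=\{n\ge1:p_n>0\},\qquad \bar m=E|C|,$$
and assume $\mathcal N\ne\emptyset$. As in [1, §4], the resulting process $\gamma$ is assumed to be locally finite and without multiple points. Its law $\mu$ is the *Poisson cluster measure*.

The nonempty clusters form a Poisson process $\Xi$ on the space of finite sets, with intensity
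$$\nu(\cdot)=\int P(x+C\in\cdot\,,\ C\ne\emptyset)\,\lambda(dx).$$
This is the unordered version of the measure $\lambda^\star$ of [1]. The clusters meeting a given compact set have finite $\nu$-measure.

Let $L=\sum_{n\ge0}\frac1{n!}dx_1\cdots dx_n$ be the Lebesgue–Poisson measure on finite sets, with $L\{\emptyset\}=1$. For finite sets, "almost every", "positive measure" and "density" refer to $L$. We use the standard identity
$$\iint F(\xi,\zeta)\,L(d\xi)L(d\zeta)=\int\sum_{\xi\subset\omega}F(\xi,\omega\setminus\xi)\,L(d\omega).\tag{1}$$
In particular, a union of independent random sets with densities is almost surely disjoint and has a density.

### Previous results

Bogachev and Daletskii [1, Theorem 4.3] proved that $\mu$ is quasi-invariant if $\nu$ has a density that is positive almost everywhere, for each cluster size that occurs. This excludes, for example, all bounded clusters with more than one point.

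They later treated Gibbs centres [2] and general centres on manifolds [3]. All three papers prove quasi-invariance of a lifted measure that remembers the clusters, and then project it. All three raise, and leave open, the question whether the representation
$$(U_\varphi F)(\gamma)=\Big(\frac{d\varphi_*\mu}{d\mu}(\gamma)\Big)^{1/2}F(\varphi^{-1}\gamma)$$
on $L^2(\mu)$ is irreducible, or equivalently whether $\mu$ is ergodic; see [1, Remark 4.6].

To my knowledge, these are the best results on the two problems, and no characterization of quasi-invariance was known. Related work concerns densities and Markov properties of cluster processes [4], and insertion and deletion tolerance [5, 6]. In particular, Peres and Sly [6] found a phase transition for tolerance of perturbed lattices.

### New results

Consider the condition

**(AC)** $\nu$ has a density $s$.

Call a finite set *admissible* if $s$ is positive on it. Call it *tileable* if it is a disjoint union of admissible sets; the empty set is tileable. A family of disjoint finite sets *absorbs* a finite set $\xi$ if the union of $\xi$ with finitely many members of the family, possibly none, is tileable. The regrouping condition is

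**(R)** For almost every $\xi$ with $|\xi|\in\mathcal N$, the family $\Xi$ almost surely absorbs $\xi$.

By (1), this does not depend on the version of $s$.

**Theorem 1.** Let $\lambda$ be arbitrary.

(a) Quasi-invariance of $\mu$ implies (AC).

(b) Conditions (AC) and (R) imply quasi-invariance of $\mu$.

(c) A quasi-invariant $\mu$ is ergodic if and only if $\lambda(\mathbb R^d)=\infty$. In that case $U$ is irreducible.

The theorem of [1] is the case of (b) in which $\xi$ itself is admissible, so that no regrouping takes place.

In the remaining statements, $\lambda$ is $t$ times Lebesgue measure and $\bar m<\infty$. We write $\mu_t$ for the measure and $(\mathrm R_t)$ for condition (R). The symbols $\nu$ and $s$ refer to $t=1$, and we choose $s$ translation invariant. Condition $(\mathrm R_t)$ is monotone in $t$. Put
$$t_c=\inf\{t>0:(\mathrm R_t)\text{ holds}\}\in[0,\infty].$$

**Theorem 2 (sharpness).** Assume (AC). Then $\mu_t$ is quasi-invariant for $t>t_c$ and is not quasi-invariant for $t<t_c$. Thus, for every $t\ne t_c$, quasi-invariance is equivalent to $(\mathrm R_t)$.

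For a finite set $\zeta$, let $A(\zeta)=\{x:\zeta\cup\{x\}\text{ is admissible}\}$.

**Theorem 3 (the threshold).** Assume (AC).

(a) If $\operatorname{vol}A(\zeta)=\infty$ for a set of $\zeta$ of positive measure, then $t_c=0$. This includes the case $p_1>0$, with $\zeta=\emptyset$.

(b) Suppose there is a set $A$ of finite volume such that, for $\nu$-almost every $c$ and every $x\in c$, the set $c\setminus\{x\}$ meets $x+A$. Then $t_c=\infty$.

(c) Suppose $\mathcal N=\{2,3,\dots\}$, and a cluster of size $n$ consists of $n$ independent uniform points in a ball of volume $n$. Then $t_c=1/\bar m$.

Part (c) shows that quasi-invariance can undergo a phase transition. It is therefore not determined by the null sets of the cluster intensity.

**Corollary 4.** For every $t>0$, the following conditions are necessary and sufficient for quasi-invariance of $\mu_t$.

| Cluster, given that its size is $n$ | Condition |
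|---|---|
| $n$ independent points with density $f$ (Neyman–Scott) | $p_1>0$, or $f$ has unbounded essential support |
| $n$ successive positions of a random walk with step density $f$ (Bartlett–Lewis) | $p_1>0$, or $\operatorname{vol}\{f>0\}=\infty$ |
| any law, with diameter bounded by a constant independent of $n$ | (AC) and $p_1>0$ |

The second row covers all clusters of size at most two that satisfy (AC). The third shows that the Matérn cluster process is quasi-invariant.

When $0<t_c<\infty$, I do not decide whether (R) is necessary at $t=t_c$. Nor do I claim its necessity for arbitrary $\lambda$.

## 2. Proof of Theorem 1

The first lemma is a form of a classical fact from [7]. We include a proof that covers $d=1$.

**Lemma 5.** Let $\mu$ be any quasi-invariant probability measure on $\Gamma$.

(i) Given a null family of finite sets, almost surely no subset of $\gamma$ belongs to it.

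(ii) Let $E$ be invariant. For almost every $\gamma\in E$, every finite $c\subset\gamma$, and almost every $\xi$ with $|\xi|=|c|$, we have $(\gamma\setminus c)\cup\xi\in E$.

*Proof.* Fix an open ball $B$ and $k\ge1$. Write $\gamma=(\omega,\gamma')$, where $\omega=\gamma\cap B$ and $\gamma'=\gamma\setminus B$. Restrict $\mu$ to $\{|\omega|=k\}$, and let $\mu'$ be the marginal of $\gamma'$.

A *box* $\mathcal U$ consists of the sets with one point in each of $k$ given open balls $B_i$, whose closures are disjoint and lie in $B$. Fix countably many boxes covering all $k$-subsets of $B$. For each box and all small $v=(v_1,\dots,v_k)$, cutoff functions give diffeomorphisms $\varphi_v$ that are supported in $B$, depend smoothly on $v$, and translate $B_i$ by $v_i$.

Let $Z$ be $L\otimes\mu'$-null. By Fubini, $\mu\{\omega\in\mathcal U,\ \varphi_v\gamma\in Z\}=0$ for almost every $v$. Quasi-invariance gives $\mu\{\omega\in\varphi_v\mathcal U,\ \gamma\in Z\}=0$. Letting $v\to0$ along such values gives $\mu\{\omega\in\mathcal U,\ \gamma\in Z\}=0$. Hence
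$$\mu|_{\{|\omega|=k\}}\ll L\otimes\mu'.\tag{2}$$
By (1), the finite sets containing a member of a null family form a null family. Letting $B$ increase to $\mathbb R^d$ proves (i).

Let $\Psi$ be a countable set of diffeomorphisms supported in $B$ that is dense among them in the uniform metric. By Fubini, almost every $\gamma\in E$ satisfies $\psi^{-1}\varphi_v\gamma\in E$ for all our boxes, all $\psi\in\Psi$ and almost all small $v$.

Fix such a $\gamma$ and a box containing $\omega$. The sets $\varphi_v\omega$ fill a neighbourhood $W$ of $\omega$. Diffeomorphisms supported in $B$ act transitively on unordered $k$-subsets of $B$, so the sets $\psi^{-1}W$ cover all $k$-subsets. Hence $(\tilde\omega,\gamma')\in E$ for almost every $k$-subset $\tilde\omega$ of $B$.

Given a $\gamma'$ with this property, Fubini shows that $((\omega\setminus c)\cup\xi,\gamma')\in E$ for $L$-almost every $\omega$, all $c\subset\omega$, and almost every $\xi\subset B$ with $|\xi|=|c|$. Now apply (2) and let $B$ increase to $\mathbb R^d$. ∎

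Consider the following tolerance property.

**(T)** Whenever $\mu(G)=1$, we have $P(\gamma\cup\xi\in G)=1$ for almost every $\xi$ with $|\xi|\in\mathcal N$.

We use the Mecke formula [8, Theorem 4.4]: for $F\ge0$,
$$E\sum_{c_1,\dots,c_k\in\Xi\text{ distinct}}F(c_1,\dots,c_k,\Xi)=\int EF(c_1,\dots,c_k,\Xi\cup\{c_1,\dots,c_k\})\,d\nu^{\otimes k}.$$

**Proposition 6.** The measure $\mu$ is quasi-invariant if and only if (AC) and (T) hold.

*Proof.* Suppose $\mu$ is quasi-invariant. By Lemma 5(i), a null family almost surely contains no cluster, so it is $\nu$-null. This is (AC). A set $G$ of full measure is invariant, so Lemma 5(ii) and the Mecke formula give
$$0=E\sum_{c\in\Xi}L\{\xi:|\xi|=|c|,\ (\gamma\setminus c)\cup\xi\notin G\}=\int\nu(dc)\int_{|\xi|=|c|}P(\gamma\cup\xi\notin G)\,L(d\xi).$$
This is (T).

Conversely, assume (AC) and (T), and let $\mu(G_0)=1$. Define
$$G_{j+1}=\{\gamma:\gamma\cup\xi\in G_j\text{ for almost every }\xi\text{ with }|\xi|\in\mathcal N\}.$$
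By (T) and induction, $\mu(G_j)=1$ for all $j$.

Let $\varphi$ have compact support $K$. Let $c_1,\dots,c_k$ be the clusters meeting $K$, and let $\gamma^K$ be the union of the others. The law of $\gamma^K$ is $\mu$ conditioned on the positive-probability event $\gamma\cap K=\emptyset$. Hence almost surely $\gamma^K\in G_j$ for all $j$.

Given $k$, the sets $\varphi c_i$ are independent of each other and of $\gamma^K$. They have densities, and their sizes lie in $\mathcal N$. Therefore
$$\varphi\gamma=\gamma^K\cup\varphi c_1\cup\dots\cup\varphi c_k\in G_0\quad\text{almost surely}.$$
Thus $\varphi_*\mu\ll\mu$. Applying this to $\varphi^{-1}$ gives equivalence. ∎

**Proof of Theorem 1(a) and (b).** Part (a) is contained in Proposition 6. For (b), we verify (T).

Let $\mu(G)=1$. The Mecke formula applied to $1_{\{\gamma\notin G\}}$, together with (1), shows that $P(\gamma\cup\omega\notin G)=0$ for almost every tileable $\omega$. Writing $\omega=\xi\cup c_1\cup\dots\cup c_k$ and applying the formula again, we get
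$$\int P(\Xi\text{ absorbs }\xi,\ \gamma\cup\xi\notin G)\,L(d\xi)\le\sum_{k\ge0}\iint1_{\{\omega\text{ tileable}\}}P(\gamma\cup\omega\notin G)\,d\nu^{\otimes k}\,L(d\xi)=0.$$
So (R) implies (T). ∎

**Proof of Theorem 1(c).** If $\lambda$ is finite, then $|\gamma|$ is a nonconstant invariant function. Assume $\lambda$ is infinite, and let $E$ be invariant.

Let $\mathcal C_{j,n}$ be the family of $n$-subsets of the ball of radius $j$ about 0, and put $\mathcal C_j=\bigcup_{n\le j}\mathcal C_{j,n}$. Let $\mathcal H_j$ be generated by $\Xi\setminus\mathcal C_j$ and the counts $N_{j,n}=|\Xi\cap\mathcal C_{j,n}|$, $n\le j$.

Resample $\Xi$ conditionally on $\mathcal H_j$. This replaces a finite subset of $\gamma$ by a set of the same size that has a conditional density. By Lemma 5(ii), applied to $E$ and its complement, $1_E(\gamma)$ is almost surely unchanged. So $1_E(\gamma)$ is $\mathcal H_j$-measurable up to null sets.

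Let $D$ be an event determined by $\Xi\cap\mathcal C_i$, and let $j\ge i$. Given $\mathcal H_j$, the counts $N_{i,n}$ with $n\in\mathcal N$, $n\le i$, are independent binomials with parameters $N_{j,n}$ and $\nu(\mathcal C_{i,n})/\nu(\mathcal C_{j,n})$. Given these counts as well, the law of $\Xi\cap\mathcal C_i$ depends on them alone.

As $j\to\infty$, we have $\nu(\mathcal C_{j,n})\to p_n\lambda(\mathbb R^d)=\infty$, so $N_{j,n}/\nu(\mathcal C_{j,n})\to1$ in probability. Poisson approximation gives $P(D\mid\mathcal H_j)\to P(D)$ in probability. Hence $\{\gamma\in E\}$ is independent of every such $D$. These events generate $\sigma(\Xi)$, so $\mu(E)\in\{0,1\}$.

Irreducibility follows from ergodicity as in [7]; here is a short argument. Given an open ball $B$, choose $\varphi_k$ supported in $B$ that maps the concentric ball of relative radius $1-1/k$ into the one of relative radius $1/k$. Then $U_{\varphi_k}$ fixes the functions supported on $\{\gamma\cap B=\emptyset\}$. It sends functions supported on configurations meeting the first concentric ball to functions supported on configurations meeting the second, an event whose probability tends to 0.

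Thus $U_{\varphi_k}$ converges weakly to multiplication by $1_{\{\gamma\cap B=\emptyset\}}$. These events generate the Borel $\sigma$-field. An operator commuting with $U$ therefore commutes with $L^\infty(\mu)$, so it is multiplication by a function. That function is invariant, hence constant. ∎

## 3. Catalysts and depots

From now on we are in the stationary setting, with $\bar m<\infty$ and (AC).

**Lemma 7 (catalysts).** Let $n\in\mathcal N$, and let $|\xi|$ be a multiple of $n$. The sets $\kappa$ for which both $\kappa$ and $\kappa\cup\xi$ are tileable have positive measure.

*Proof.* By splitting $\xi$ and taking unions of catalysts, we may assume $\xi=\{x_1,\dots,x_n\}$. If $n=1$, every singleton is admissible, and $\kappa=\emptyset$ works.

Let $n\ge2$, and let $S\subset(\mathbb R^d)^n$ be the set of ordered admissible $n$-tuples. It has positive measure. By continuity of translations in $L^1$, there is $\rho>0$ such that $S\cap(S-(v,0,\dots,0))$ has positive measure whenever $|v|<\rho$. This intersection is invariant under simultaneous translation of all coordinates. Consequently, whenever $|x-y|<\rho$, the $(n-1)$-sets $\zeta$ for which both $\zeta\cup\{x\}$ and $\zeta\cup\{y\}$ are admissible have positive measure.

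Choose $(y_1,\dots,y_n)\in S$ and chains $x_i=x_{i,0},x_{i,1},\dots,x_{i,\ell}=y_i$ with steps shorter than $\rho$. Choose a set $\zeta_{ij}$ as above for each pair $x_{i,j-1},x_{i,j}$. For $\ell$ large, these choices form a set of positive measure. Both
$$\kappa=\bigcup_{i=1}^n\bigcup_{j=1}^\ell(\zeta_{ij}\cup\{x_{i,j}\})\quad\text{and}\quad\kappa\cup\xi=\{y_1,\dots,y_n\}\cup\bigcup_{i=1}^n\bigcup_{j=1}^\ell(\zeta_{ij}\cup\{x_{i,j-1}\})$$
are tileable. The chosen variables are exactly the points of $\kappa$, so these sets $\kappa$ have positive measure. ∎

Put $Q(\omega)=\sum_\pi\prod_{c\in\pi}s(c)$, where $\pi$ runs over the partitions of $\omega$. Thus $\omega$ is tileable exactly when $Q(\omega)>0$.

Let $B_r$ be the ball of radius $r$ about 0. Call a random finite set $\omega$ *$r$-tame* if it has a density bounded by $r$ and, almost surely, $\omega\subset B_r$, $|\omega|\le r$ and $Q(\omega)\ge1/r$.

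**Lemma 8 (embedding).** For $r,u>0$ there is $\delta_0>0$ with the following property. Let $\omega$ be $r$-tame and $\delta\le\delta_0$. Independently for each $z\in\mathbb Z^d$, place a copy of $z+\omega$ with probability $\delta$. This can be coupled with a Poisson process of intensity $u\nu$ so that the placed sets are unions of pairwise disjoint finite families of its clusters.

*Proof.* Suppose each point lies in at most $b$ of the balls $z+B_r$. Take independent Poisson processes $\Xi^z$ with intensity $(u/b)\nu$ restricted to subsets of $z+B_r$. Their superposition has intensity at most $u\nu$, so it can be completed to a Poisson process of intensity $u\nu$.

By (1), the union of $\Xi^0$ has density
$$\text{const}\cdot\sum_\pi\prod_{c\in\pi}\frac ub\,s(c)$$
on subsets of $B_r$. On sets of size at most $r$ with $Q\ge1/r$, this is bounded below by a positive constant depending only on $r$, $u$ and $\nu$. So for small $\delta$, the law of this union dominates $\delta$ times the law of $\omega$. Couple independently at each $z$. ∎

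Both remaining main proofs contradict inequality (3) below.

**Lemma 9 (depots).** Suppose $(\mathrm R_\tau)$ fails, and let $0<t<\tau$. There are $q,\delta_0\in(0,1)$ and a random pair $(\xi,\kappa)$ of subsets of a ball $B_r$ with the following properties.

The pair has a bounded joint density and nonrandom sizes, with $|\xi|\in\mathcal N$. Both $\kappa$ and $\kappa\cup\xi$ are tileable.

Let $\delta\le\delta_0$ and $0<\varepsilon\le1$. Take the following objects, all independent:

- a Poisson process $\Xi$ of intensity $t\nu$;
- for each $z\in\mathbb Z^d$, a copy $(\xi_z,\kappa_z)$ of $(z+\xi,z+\kappa)$;
- for each $z$, Bernoulli variables $I_z$ and $X_z$ with means $\delta$ and $\varepsilon$.

Define the *depot* $D_z$ to be empty if $I_z=0$, to be $\kappa_z$ if $I_z=1$ and $X_z=0$, and to be $\kappa_z\cup\xi_z$ if $I_z=X_z=1$. Then the event
$$\mathcal A_z=\{\Xi\cup\{D_w:w\ne z\}\text{ absorbs }\xi_z\}$$
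is independent of $(I_z,X_z)$, and
$$P(\mathcal A_z)\le1-q.\tag{3}$$

*Proof.* There are $q>0$ and a positive-measure family of sets $\xi$, of one size in $\mathcal N$, each of which is absorbed at intensity $\tau$ with probability at most $1-q$. By Lemma 7, the pairs consisting of such a $\xi$ and a catalyst $\kappa$ have positive measure.

Restrict to a subset of positive measure on which $|\kappa|$ is fixed, both sets lie in a fixed ball, and $Q(\kappa)$ and $Q(\kappa\cup\xi)$ are bounded away from zero. Choose $(\xi,\kappa)$ uniformly from this subset. Then $\kappa$, $\kappa\cup\xi$ and all mixtures of their laws are $r$-tame for a single $r$.

Let $\delta_0$ be given by Lemma 8 with $u=\tau-t$; it does not depend on $\varepsilon$. Apply that lemma to the depots $D_w$, $w\neq z$, with a fresh independent depot at $z$. Adding $\Xi$ gives a Poisson process of intensity $\tau\nu$ that is independent of $\xi_z$ and absorbs $\xi_z$ on $\mathcal A_z$. Translation invariance gives (3). The stated independence is immediate. ∎

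## 4. Proof of Theorem 2

By Theorem 1(b), it suffices to show that quasi-invariance of $\mu_t$ implies $(\mathrm R_\tau)$ for every $\tau>t$.

The idea is that quasi-invariance makes rare insertions almost impossible to locate. An insertion that cannot be absorbed, however, can be located in a large ball once we know which points belong to clusters crossing its boundary. That information has negligible entropy per unit volume. The comparison of boundary with volume is in the spirit of Burton and Keane [9].

Suppose $\mu_t$ is quasi-invariant and $(\mathrm R_\tau)$ fails. Use Lemma 9 with $\delta=\delta_0$ and $\varepsilon<1/2$. Let $\gamma$ be the union of $\Xi$, and put $J_z=I_zX_z$. For $j\in\{0,1\}$, write $j\xi$ for $\xi$ if $j=1$ and for $\emptyset$ if $j=0$.

Let $\Lambda$ be a large ball and $V=\{z\in\mathbb Z^d:z+B_r\subset\Lambda\}$, so that $|V|\sim\operatorname{vol}\Lambda$. Let $\gamma_{\rm in}$ be the union of the clusters contained in $\Lambda$, and put $\gamma_\partial=(\gamma\cap\Lambda)\setminus\gamma_{\rm in}$. Since $\bar m<\infty$, dominated convergence gives
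$$E|\gamma_\partial|=t\,E\sum_{y\in C}\operatorname{vol}\{x:x+y\in\Lambda,\ x+C\not\subset\Lambda\}=o(\operatorname{vol}\Lambda).\tag{4}$$

Define
$$Y=\gamma_{\rm in}\cup\bigcup_{z\in V}J_z\xi_z,\qquad Y^+=Y\cup\gamma_\partial,\qquad J=(J_z)_{z\in V},\qquad\mathcal K=(I_z,\kappa_z)_{z\in V}.$$
We write $H$ for Shannon entropy and $h$ for the binary entropy function.

**Step 1: a lower bound.** Let $X$ be Bernoulli with mean $\varepsilon$, with $X$, $\gamma$ and $(\xi,\kappa)$ independent. Put
$$e(\varepsilon)=H(X\mid\kappa,\gamma\cup X\xi).$$
Apply the chain rule to $H(J\mid\mathcal K,Y^+)$. In the term for $z$, the conditioning variables are functions of $(I_z,\kappa_z,\gamma\cup J_z\xi_z)$ and of the variables at the other sites. The latter are independent of $\gamma$ and of all variables at $z$. By stationarity,
$$H(J\mid\mathcal K,Y^+)\ge\sum_{z\in V}H(J_z\mid I_z,\kappa_z,\gamma\cup J_z\xi_z)=|V|\,\delta\,e(\varepsilon).\tag{5}$$

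Let $P_0$ and $P_1$ be the laws of $(\kappa,\gamma)$ and $(\kappa,\gamma\cup\xi)$. Given $\kappa$, the set $\xi$ has a density. So (T), which holds by Proposition 6, gives $P_1\ll P_0$. With $\rho=dP_1/dP_0$, Bayes' formula yields
$$e(\varepsilon)\ge\varepsilon\int\log\frac{1-\varepsilon+\varepsilon\rho}{\varepsilon\rho}\,dP_1.$$
The integrand is nonnegative, and $0<\rho<\infty$ holds $P_1$-almost surely. By Fatou's lemma,
$$\liminf_{\varepsilon\to0}\frac{e(\varepsilon)}{\varepsilon\log(1/\varepsilon)}\ge1.\tag{6}$$

**Step 2: the boundary is negligible.** Let $\sigma$ be the binary string recording which points of $Y^+$, in lexicographic order, belong to $\gamma_\partial$. The pair $(Y^+,\sigma)$ determines $Y$.

For $0<\alpha<1$, compare the conditional law of $\sigma$ with independent bits of mean $\alpha/(1+\alpha)$. Nonnegativity of relative entropy gives
$$H(\sigma\mid Y^+)\le E|\gamma_\partial|\log(1/\alpha)+E|Y^+|\log(1+\alpha).$$
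We have $E|Y^+|=O(|V|)$, and $\alpha$ is arbitrary. So (4) implies $H(\sigma\mid Y^+)=o(|V|)$. Therefore
$$H(J\mid\mathcal K,Y^+)\le H(J\mid\mathcal K,Y)+o(|V|).\tag{7}$$

**Step 3: an upper bound.** For $z\in V$, let $F_z$ be the event that the set
$$Y\cup\bigcup_{w\in V\setminus\{z\}}I_w\kappa_w=\gamma_{\rm in}\cup J_z\xi_z\cup\bigcup_{w\in V\setminus\{z\}}D_w$$
is tileable. The left side shows that $F_z$ is determined by $(\mathcal K,Y)$. The right side shows that $F_z$ holds whenever $J_z=0$, and that $F_z\cap\{J_z=1\}\subset\mathcal A_z$.

Thus $J_z=1_{F_z^c}+J_z1_{F_z}$, and (3) gives $P(J_z1_{F_z}=1)\le(1-q)\delta\varepsilon$. It follows that
$$H(J\mid\mathcal K,Y)\le\sum_{z\in V}H(J_z1_{F_z})\le|V|\,h\big((1-q)\delta\varepsilon\big).\tag{8}$$

Combine (5), (7) and (8), and let $\Lambda$ increase to $\mathbb R^d$. We obtain
$$\delta\,e(\varepsilon)\le h\big((1-q)\delta\varepsilon\big).$$
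As $\varepsilon\to0$, the right side is asymptotic to $(1-q)\delta\varepsilon\log(1/\varepsilon)$. This contradicts (6). ∎

**Remark (inhomogeneous centres).** By Fubini, property (T) is preserved when an independent cluster process with the same cluster law is superposed. So Theorem 2 and Proposition 6 also apply to $\lambda=g(x)\,dx$, as follows. The measure is quasi-invariant if $\operatorname{ess\,inf}g>t_c$, and is not if $\operatorname{ess\,sup}g<t_c$.

## 5. Computing the threshold

### Proof of Theorem 3(a)

We use the following zero-sum bound, which goes back to van Emde Boas and Kruyswijk; see Meshulam [10]. In a finite abelian group $G$ of exponent $n$, every sequence of length greater than $n(1+\log(|G|/n))$ has a nonempty subsequence with sum zero. In particular, a sequence in $(\mathbb Z/n)^b$ with no such subsequence has length at most
$$n(1+b\log n).\tag{9}$$
The use of zero sums to find subgraphs with degrees divisible by $n$ is an idea of Alon, Friedland and Kalai [11]. For pairs, the statement we prove resembles the connectivity criterion for long-range percolation in [12].

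If $p_1>0$, every finite set is tileable and there is nothing to prove. Otherwise, fix $n\ge2$ such that
$$\mathcal Z=\{\zeta:|\zeta|=n-1,\ \operatorname{vol}A(\zeta)=\infty\}$$
has positive measure. Then $n\in\mathcal N$.

Suppose $(\mathrm R_\tau)$ fails for some $\tau>0$. Apply Lemma 9 with $t=\tau/2$ and $\varepsilon=1$, and put $k=|\xi|$. Since $\xi$ lies in a fixed ball and has bounded density, the point process $\bigcup_zI_z\xi_z$ has intensity function at most $M\delta$. Here $M$ depends only on the law of $\xi$.

**Step 1: hubs.** Let $m$ be a positive multiple of $n$. A *hub* consists of disjoint sets $\chi,\zeta_1,\dots,\zeta_m$, with each $\zeta_i\in\mathcal Z$, such that
$$\chi\cup\bigcup_{i\in T}\zeta_i\quad\text{is tileable whenever $n$ divides $|T|$}.\tag{10}$$
Call the $\zeta_i$ its *sockets*.

Hubs form a set of positive measure. Indeed, given the sockets, choose by Lemma 7 a separate catalyst for each set $\bigcup_{i\in T}\zeta_i$ occurring in (10), and let $\chi$ be the union of these catalysts.

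Restrict to a set of hubs of positive measure on which size and location are bounded and $Q(\chi\cup\bigcup_i\zeta_i)$ is bounded away from zero. Choose a hub uniformly from it. For a parameter $K>0$, define the *range* of $\zeta_i$ to be the intersection of $A(\zeta_i)$ with the smallest ball about 0 that gives the intersection volume $K$. Finally, translate the hub and its ranges by an independent uniform vector in $[0,1)^d$.

The union of the resulting hub is tame, and its law does not depend on $K$. Place an independent translate at each site of $\mathbb Z^d$ with probability $\theta$, and put $\delta=\theta\sqrt m$. Choose $\theta>0$, depending on $m$ but not on $K$, so small that $\delta\le\delta_0$ and Lemma 8 applies to the hubs with $u=t$. We may then assume that the hubs are unions of disjoint finite families of clusters of $\Xi$. The hubs and $\Xi$ are independent of the depot variables.

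**Step 2: assigning points to sockets.** Let $\deg(x)$ be the number of sockets whose range contains $x$. It is a sum of independent variables with values in $[0,m]$. Because of the uniform translation, its mean is $\theta mK$ for every $x$. Its variance is therefore at most $\theta m^2K$.

Call $x$ *rich* if $\deg(x)\ge\theta mK/2$. By Chebyshev's inequality,
$$P(x\text{ is not rich})\le\frac4{\theta K}.$$
Let each rich point of $\bigcup_zI_z\xi_z$ choose, independently and uniformly, a socket whose range contains it. Call a site $z$ *good* if $I_z=1$, every point of $\xi_z$ is rich, and each of these points is the only point to choose its socket.

A rich point chooses any given socket with probability at most $2/(\theta mK)$. Condition on the hubs, on $\xi_z$, and on the choices of its points. The expected number of points from other sites that choose a given socket is then at most
$$M\delta K\cdot\frac2{\theta mK}=\frac{2M}{\sqrt m}.$$
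Including collisions between points of $\xi_z$, a union bound gives
$$P(z\text{ is not good}\mid I_z=1)\le\beta:=\frac{4k}{\theta K}+\frac{2k^2}{\theta mK}+\frac{2kM}{\sqrt m}.\tag{11}$$

**Step 3: zero sums give absorption.** Let $V$ be a large cube in $\mathbb Z^d$. Let $b$ be the number of hubs chosen by points of the sets $\xi_z$, $z\in V$.

The construction is $\mathbb Z^d$-invariant, and each site chooses at most $k$ hubs, all at finite distance. So the expected number of choices from $V$ to hubs at sites outside $V$ is $o(|V|)$. Hence
$$Eb\le\theta|V|+o(|V|).\tag{12}$$

For each good $z\in V$, let $v_z\in(\mathbb Z/n)^b$ record how many points of $\xi_z$ chose each hub. Suppose $z$ belongs to a set $W\subset V$ of good sites with $\sum_{w\in W}v_w=0$. We claim that $\mathcal A_z$ holds.

Each point of $\bigcup_{w\in W}\xi_w$ forms an admissible set with its socket, and these sockets are distinct. Each hub involved loses a number of sockets divisible by $n$. Since $n$ divides $m$, what remains of that hub is tileable by (10). The sets $\kappa_w$, $w\in W\setminus\{z\}$, are tileable too. So the union of $\xi_z$, the depots $D_w$ with $w\in W\setminus\{z\}$, and the hubs involved is tileable. This proves the claim.

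Consequently, the vectors $v_z$ of the good sites at which $\mathcal A_z$ fails have no nonempty zero-sum subsequence. By (9), there are at most $n(1+b\log n)$ such sites. Taking expectations and using (3), (11) and (12), we get
$$\delta(1-\beta)|V|\le\delta(1-q)|V|+\theta|V|\,n\log n+o(|V|).$$
Thus $q\le\beta+(n\log n)/\sqrt m$. Letting $K\to\infty$ gives
$$q\le\frac{2kM+n\log n}{\sqrt m}.$$
The numbers $q,k,M,n$ do not depend on $m$, so this is false for large $m$. Hence $(\mathrm R_\tau)$ holds for all $\tau>0$. ∎

### Proof of Theorem 3(b)

After changing $s$ on a translation-invariant null set, every admissible set has the stated property. Fix $n\in\mathcal N$. A positive-measure family of $n$-sets $\xi$ contain a point $x$ such that $\xi\setminus\{x\}$ misses $x+A$.

The expected number of clusters meeting $x+A$ is at most $t\bar m\operatorname{vol}A$. So $\gamma$ misses $x+A$ with probability at least $e^{-t\bar m\operatorname{vol}A}>0$. On that event, no admissible subset of $\gamma\cup\xi$ contains $x$. Hence $(\mathrm R_t)$ fails for every $t$. ∎

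### Proof of Theorem 3(c)

Here an $n$-set is admissible exactly when $n\ge2$ and it lies in an open ball of volume $n$.

We use the spatial ergodic theorem for the stationary, mixing process $\gamma$ [13, §§12.2–12.3]. For a ball $B$ containing 0 in its interior, it gives
$$\frac{|\gamma\cap RB|}{\operatorname{vol}(RB)}\longrightarrow t\bar m\quad\text{almost surely as }R\to\infty.$$

Suppose $t\bar m>1$, and fix $\xi$. By the ergodic theorem and (4), the clusters contained in $B_R$ have more than $\operatorname{vol}B_R$ points with probability tending to 1. For large $R$, their union with $\xi$ is then a single admissible set. So $(\mathrm R_t)$ holds.

Suppose $t\bar m<1$, and choose $\eta>0$ with $(1+\eta)^dt\bar m<1$. Let $\{a_i\}$ be a finite $\eta$-net of the closed unit ball. Every ball of radius $R$ containing 0 lies in one of the sets $R(a_i+B_{1+\eta})$. By the ergodic theorem, there is $v$ such that with positive probability
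$$|\gamma\cap B|+2<\operatorname{vol}B\quad\text{for all balls }B\ni0\text{ with }\operatorname{vol}B\ge v.\tag{13}$$

Let $B'$ be a ball containing all balls of volume less than $v$ that contain 0. Deleting clusters preserves (13). So with positive probability, (13) holds and $\gamma\cap B'=\emptyset$.

On this event, for $y\notin B'$, no admissible subset of $\gamma\cup\{0,y\}$ contains 0. Indeed, sizes at least $v$ are excluded by (13), and smaller sizes by the choice of $B'$. By translation invariance, a positive-measure family of pairs is not almost surely absorbed. Since $2\in\mathcal N$, condition $(\mathrm R_t)$ fails. ∎

### Proof of Corollary 4

Condition (AC) is necessary by Theorem 1(a), and it holds in the first two rows. By Theorem 2, it suffices to show that $t_c=0$ when the stated condition holds and $t_c=\infty$ otherwise. If $p_1>0$, Theorem 3(a) applies. Assume $p_1=0$.

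*Bounded diameter.* Apply Theorem 3(b), with $A$ a ball. This also handles Neyman–Scott clusters when $f$ has bounded essential support.

*Random walks.* Put $F=\{f>0\}$. If $\operatorname{vol}F<\infty$, apply Theorem 3(b) with $A=F\cup(-F)$. Otherwise, fix $n\in\mathcal N$. For a positive-measure family of sets $\zeta$ formed by $n-1$ successive positions, $A(\zeta)$ contains a translate of $F$ up to a null set. So Theorem 3(a) applies.

*Neyman–Scott with unbounded support.* For $|c|=n\in\mathcal N$,
$$s(c)=n!\,p_n\int\prod_{y\in c}f(y-o)\,do.$$
For a positive-measure family of $(n-1)$-sets $\zeta$, the function $o\mapsto\prod_{y\in\zeta}f(y-o)$ is positive on a bounded set $O$ of positive volume. Then $A(\zeta)$ contains $\{1_O*f>0\}$.

Let $T$ be a unit lattice cube with $\int_Tf>0$, and let $f_T$ be the normalized restriction of $f$ to $T$. The function $1_O*f_T$ is at most 1, has integral $\operatorname{vol}O$, and vanishes outside $O+T$. So $A(\zeta)$ has volume at least $\operatorname{vol}O$ inside $O+T$. There are infinitely many such cubes with the sets $O+T$ pairwise disjoint. Hence $\operatorname{vol}A(\zeta)=\infty$, and Theorem 3(a) applies. ∎
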